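# Rosenthal's theorem in Orlicz and rearrangement invariant spaces: exact criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an arbitrary Orlicz function with upper Matuszewska–Orlicz index $\beta$ at infinity. We prove that every strongly embedded subspace of $L_M[0,1]$ has a unit ball with equi-absolutely continuous norms if and only if $\beta<2$ and $\int_1^\infty M(u)u^{-\beta-1}\,du=\infty$. This closes the gap between Astashkin's necessary and sufficient conditions and removes the reflexivity assumption. We also settle the problem for Orlicz–Lorentz spaces, characterize the rearrangement invariant spaces in which Rosenthal's theorem holds uniformly, and prove a change of density theorem with a sharp threshold. The main tool is an extremal property of stable laws.

## 1. Introduction

All function spaces are real spaces on $[0,1]$ with Lebesgue measure $m$, and all subspaces are closed. A rearrangement invariant (r.i.) Banach space $X$ is assumed to be separable or to have the Fatou property, and to satisfy $\|1\|_X=1$. For a subspace $H\subset X$ with unit ball $B_H$, put
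$$\eta_X(H)=\lim_{t\to0}\ \sup\{\|f\chi_E\|_X: f\in B_H,\ m(E)\le t\}.$$
Consider the following conditions.

- **(a)** No infinite-dimensional subspace of $H$ is isomorphic to the closed span of a disjoint sequence in $X$.
- **(b)** $H$ is *strongly embedded*: norm convergence and convergence in measure agree on $H$.
- **(c)** $B_H$ has equi-absolutely continuous norms, that is, $\eta_X(H)=0$.

We say that $X$ has property **(R)** if (b) implies (c) for every $H$. The space is *binary* if $\eta_X(H)\in\{0,1\}$ for every $H$.

An Orlicz function is a convex function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$ and $M(1)=1$. Its upper index at infinity is
$$\beta=\inf\Big\{s>0:\ \sup_{1\le u\le v}\frac{M(v)\,u^s}{M(u)\,v^s}<\infty\Big\}\in[1,\infty].$$
We write $\alpha$ for the corresponding lower index. For $\beta<\infty$, let $C_M^\infty$ be the closed convex hull in $C[0,1]$ of the limit points of $t\mapsto M(tu)/M(u)$ as $u\to\infty$.

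### Previously known results

Rosenthal [R] proved that (a), (b) and (c) are equivalent in $L_p$ for $1\le p<2$. Novikov, Semenov and Tokarev [NST] proved that the Lorentz spaces $\Lambda_p(\varphi)$, $1\le p<2$, are binary.

The best results known to me for Orlicz spaces are due to Astashkin. Assuming $1<\alpha\le\beta<2$, he proved the following.

1. If $1/\psi^{-1}\notin L_M$ for **every** $\psi\in C_M^\infty$, then (a), (b) and (c) are equivalent [A1, Theorem 1].
2. If $t^{-1/\beta}\in L_M$, then (R) fails [A1, Corollary 2].
3. If $t^{-1/\beta}\notin L_M$, then (b) implies (c) provided that $H$ is isomorphic to an Orlicz sequence space or that $M$ is regularly varying [A1, Theorem 3 and Corollary 3].

The sequel [A2] refines the third statement for spans of independent identically distributed functions. Recently Caldera and González [CG] gave an operator-theoretic reformulation of (R) and studied it in $L_p$.

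### New results

We shall also treat two stronger forms of Rosenthal's theorem. For $0<\delta\le1$, let $\mathcal K_\delta$ be the family of subspaces $H\subset X$ such that
$$m\{|f|\ge\delta\|f\|_X\}\ge\delta\qquad(f\in H).$$
A subspace is strongly embedded exactly when it lies in some $\mathcal K_\delta$.

For $r>1$, an *$r$-density* for $H$ is a function $g>0$ with $\|g\|_X=1$ and
$$\sup_{f\in B_H}\big\||f|^rg^{1-r}\big\|_X<\infty.\tag{1}$$
For $X=L_p$ this says that $B_H/g$ is bounded in $L_{pr}(g^p\,dm)$, which is the conclusion of Rosenthal's change of density theorem. The two stronger properties are these.

- **(R⁺)** Every strongly embedded subspace has an $r$-density for some $r>1$.
- **(UR)** For all $\delta,\varepsilon>0$ there is $N$ such that, for every $H\in\mathcal K_\delta$ and all disjoint sets $A_1,\dots,A_N$, some $k$ satisfies $\sup_{f\in B_H}\|f\chi_{A_k}\|_X\le\varepsilon$.

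**Theorem A.** *For an arbitrary Orlicz function $M$, the following are equivalent.*

1. *$\beta<2$ and $\int_1^\infty M(u)u^{-\beta-1}\,du=\infty$. Equivalently, $\beta<2$ and $t^{-1/\beta}\notin L_M$.*
2. *Conditions (a), (b) and (c) are equivalent for every subspace of $L_M$.*
3. *$L_M$ has (R).*
4. *$L_M$ is binary.*
5. *$L_M$ has (UR).*
6. *$\beta<\infty$ and $L_M$ has (R⁺).*

Thus the single function $\psi(t)=t^\beta$ replaces the whole set $C_M^\infty$, and nothing is assumed about $\alpha$ or about the isomorphic type of $H$. Section 8 shows that condition 1 is strictly weaker than the hypothesis of [A1, Theorem 1], even when $\alpha=\beta=3/2$.

Theorem A follows from results on general r.i. spaces. For $1\le p\le2$, let $\gamma_p$ be a random variable with characteristic function $e^{-|t|^p}$. Near $0$, its decreasing rearrangement $\gamma_p^*$ is equivalent to $t^{-1/p}$ if $p<2$, and to $\sqrt{\log(e/t)}$ if $p=2$. Put
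$$\sigma=\sigma(X)=\inf\{s: X\text{ is }s\text{-concave}\}\in[1,\infty].$$

**Theorem B.** *For every r.i. space $X$, the following are equivalent.*

1. *$\sigma<\infty$ and $\gamma_{\min(2,\sigma)}\notin X$.*
2. *$X$ has (UR).*
3. *$\sigma<\infty$ and $X$ has (R⁺).*

Call a normalized disjoint sequence $(e_k)$ in $X$ a *$q$-sequence* if $\|\sum c_ke_k\|_X\le C\|c\|_q$ for some $C$ and all finitely supported $c$. Let $d(X)$ be the supremum of those $q\ge1$ for which a $q$-sequence exists. Clearly $d(X)\le\sigma(X)$. We write $X'$ and $X''$ for the Köthe dual and bidual.

**Theorem C.** *Let $X$ be a separable r.i. space.*

1. *If $\gamma_{\min(2,d(X))}\notin X''$, then (a), (b) and (c) are equivalent for every subspace of $X$.*
2. *Suppose that, for some $q\in(1,2]$, $X$ has a $q$-sequence and $\gamma_q\in X''$. Then (R) fails. If moreover $\gamma_q\in X$, then $X$ is not binary.*

This gives an exact criterion for all Orlicz–Lorentz spaces (Corollary 7). For a general separable r.i. space it leaves (R) undecided in one borderline case: $d=d(X)\le2$ is not attained, $\gamma_d\in X''$, and $\gamma_q\notin X''$ for all $q<d$. I do not settle that case. It cannot occur for Orlicz or Orlicz–Lorentz spaces.

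The results above rest on a sharp quantitative theorem. Put
$$K_X(H)=\sup_{0\ne f\in H}\frac{\|f\|_X}{\|f\|_1},\qquad \kappa_X(q)=\frac{\|\gamma_q\|_{X''}}{\|\gamma_q\|_1}\quad(1<q\le2),$$
with $\kappa_X(q)=\infty$ if $\gamma_q\notin X''$.

**Theorem D.** *Let $X$ be an r.i. space, $1<q\le2$ and $1\le K<\infty$.*

1. *Suppose that $K<\kappa_X(q)$. There is $T=T(X,q,K)$ such that every $H$ with $K_X(H)\le K$ has type $q$ with constant $T$ if $q<2$, and dimension at most $T$ if $q=2$. Moreover, $H$ has an $r$-density whenever $1<r<q/\sigma$, with a bound in (1) depending only on $X,q,K,r$.*
2. *Suppose that $K>\kappa_X(q)$. There is a strongly embedded $H$, isomorphic to $\ell_q$, with $K_X(H)\le K$. If $\sigma<\infty$, then $H$ can be chosen to have no $r$-density for any $r>\max(1,q/\sigma)$.*

**Sources of ideas.** Qualitative links between strongly embedded copies of $\ell_q$ and the function $t^{-1/q}$ appear in [RS, A3]; for the Gaussian case see [AHS]. In the reflexive range, one could also approach Theorem A by combining [A3] with the Guerre–Levy theorem [GL]. We use a finite-dimensional argument, which gives sharp constants and uniformity. Lemma 1 is a stability form of the Plotkin–Rudin–Hardin equimeasurability principle (see [H]). Lemma 4 uses an exhaustion argument in the style of Nikishin. Lemma 5 adapts a construction of Novikov used in [A1, Proposition 3].

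## 2. Preliminaries

We use the following standard facts from [LT, Sections 1.b, 1.c, 1.f, 2.a].

- We have $\|f\|_1\le\|f\|_X\le\|f\|_\infty$, and $X\subset X''$ isometrically.
- The norm $\|f\|_{X''}$ is the supremum of $\int f^*y$ over nonincreasing step functions $y\ge0$ with $\|y\|_{X'}\le1$.
- Conditional expectations are contractions on $X''$.
- The index $\sigma$ is also the infimum of those $s$ for which $X$ has a lower $s$-estimate for disjoint vectors.
- If $\sigma<\infty$, then $X$ is separable and $X=X''$.

For $\sigma<s<\infty$, $s$-concavity gives
$$\Big(\sum\|u_k\|_X^s\Big)^{1/s}\le C_s\Big\|\sum|u_k|\Big\|_X\qquad(u_k\in X).\tag{2}$$

We also need four published theorems.

**Pisier's theorem** [P]. Let $1<q<2$ and $\zeta>0$. Let $S$ be the stable type $q$ constant of a Banach space $E$. This is the least constant in
$$\mathbb E\Big\|\sum\gamma_{q,k}x_k\Big\|\le S\Big(\sum\|x_k\|^q\Big)^{1/q},$$
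where the $\gamma_{q,k}$ are independent copies of $\gamma_q$. Then $E$ contains a $(1+\zeta)$-isomorphic copy of $\ell_q^N$ for every $N<c(q,\zeta)S^{q/(q-1)}$, where $c(q,\zeta)>0$.

**Dvoretzky's theorem** [MS]. For all $N$ and $\zeta>0$, every normed space of dimension at least $D(N,\zeta)$ contains a $(1+\zeta)$-isomorphic copy of $\ell_2^N$.

**Krivine's theorem for lattices** [K, Sc]. For every $n$, there are disjoint normalized $e_1,\dots,e_n\in X$ with
$$\Big\|\sum c_ke_k\Big\|_X\le2\|c\|_{\sigma}\qquad(c\in\mathbb R^n).\tag{3}$$
For $\sigma=\infty$, see also [LT, Theorem 1.f.12].

**Injectivity of the cosine transform** [S, Section 3.5]. If $\mu$ is an even finite signed measure on the unit sphere of $\mathbb R^n$ and $\int|\langle c,x\rangle|\,d\mu(x)=0$ for all $c$, then $\mu=0$.

We record three elementary observations.

First, $H\in\mathcal K_\delta$ implies $K_X(H)\le\delta^{-2}$.

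Second, a subspace that is not strongly embedded contains a normalized sequence tending to $0$ in measure, so it has $\eta_X(H)=1$. Hence (c) implies (b), and (R) implies that $X$ is binary. If $X$ is separable, such a sequence has a subsequence equivalent to a disjoint sequence, by the Kadec–Pełczyński argument [LT, Proposition 1.c.8 and its proof]. So (a) implies (b) in separable spaces.

Third, suppose that $H$ has type $q$ with constant $T$, meaning that $\mathbb E\|\sum\pm f_k\|_X\le T(\sum\|f_k\|_X^q)^{1/q}$. The pointwise inequality $\max_k|f_k|\le\mathbb E|\sum\pm f_k|$ gives
$$\big\|\max_k|f_k|\big\|_X\le T\Big(\sum\|f_k\|_X^q\Big)^{1/q}\qquad(f_k\in H).\tag{4}$$
If $\dim H\le T$, then (4) holds for every $q<\infty$. Indeed, an Auerbach basis $(x_i)$ of $H$ satisfies $|f|\le\|f\|_X\sum|x_i|$ for $f\in H$.

## 3. An extremal property of stable laws

Fix $1<q\le2$. Let $\theta=\gamma_q/\|\gamma_q\|_1$, and let $\theta_1,\theta_2,\dots$ be independent copies of $\theta$. Then $\sum c_k\theta_k$ has the distribution of $\|c\|_q\,\theta$.

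Call $f_1,\dots,f_n\in L_1$ a *$\zeta$-system* if
$$(1-\zeta)\|c\|_q\le\Big\|\sum c_kf_k\Big\|_1\le\|c\|_q\qquad(c\in\mathbb R^n).$$
Every subfamily of a $\zeta$-system is a $\zeta$-system.

**Lemma 1.** *Let $S:\mathbb R^n\to\mathbb R$ be continuous, even and positively homogeneous of degree one, and let $\varepsilon>0$. There is $\zeta>0$ such that every $\zeta$-system of length $n$ satisfies*
$$|\mathbb E S(f_1,\dots,f_n)-\mathbb E S(\theta_1,\dots,\theta_n)|\le\varepsilon.$$

*Proof.* By injectivity of the cosine transform and the Hahn–Banach theorem, the functions $|\langle c,\cdot\rangle|$ span a dense subspace of the even continuous functions on the sphere. So there are finitely many $a_i\in\mathbb R$ and $c^{(i)}\in\mathbb R^n$ such that
$$\Big|S(x)-\sum_i a_i|\langle c^{(i)},x\rangle|\Big|\le\frac{\varepsilon}{4n}\sum_k|x_k|\qquad(x\in\mathbb R^n).$$
The difference of the two expectations is therefore at most $\varepsilon/2+\zeta\sum_i|a_i|\,\|c^{(i)}\|_q$. ∎

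**Proposition 2.** *For every $\varepsilon>0$ there are $N$ and $\zeta>0$ such that every $\zeta$-system of length $N$ has a member $f$ with*
$$\int_0^tf^*\ge\int_0^t\theta^*-\varepsilon\qquad(0\le t\le1).$$

*Proof.* Write $\Phi_f(t)=\int_0^{\min(t,1)}f^*$ and $\Theta=\Phi_\theta$. These functions are concave and nondecreasing on $[0,\infty)$. For $1\le j<n$, let $S_j(x)$ be the sum of the $j$ largest of $|x_1|,\dots,|x_n|$.

*Step 1: the stable variables.* Let $B_k=\{|\theta_k|>\theta^*(j/n)\}$ and $Z=\sum_{k\le n}\chi_{B_k}$. The sets $B_k$ are independent and have measure $j/n$, so $\mathbb E(Z-j)_+\le\sqrt n$. For every $R>0$,
$$S_j(\theta_1,\dots,\theta_n)\ge\sum_{k\le n}\min(|\theta_k|,R)\chi_{B_k}-R(Z-j)_+.$$
Taking expectations gives
$$\tfrac1n\mathbb E S_j(\theta_1,\dots,\theta_n)\ge\Theta(j/n)-\mathbb E(|\theta|-R)_+-R/\sqrt n.$$
Choose $R$, and then $n\ge2$, so that the two error terms total at most $\varepsilon/4$ and $\Theta(2/n)\le\varepsilon/4$. By Lemma 1, there is $\zeta>0$ such that every $\zeta$-system of length $n$ satisfies
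$$\tfrac1n\mathbb E S_j(f_1,\dots,f_n)\ge\Theta(j/n)-\varepsilon/2\qquad(1\le j<n).\tag{5}$$

*Step 2: selection.* Choose $N$ so that any $N$ points of $[0,1]^n$ include $n$ points at mutual sup-distance at most $\varepsilon/4$. Given a $\zeta$-system of length $N$, apply this to the points $(\Phi_{f_k}(i/n))_{i=1}^n$, and relabel the selected functions $f_1,\dots,f_n$. By monotonicity,
$$\Phi_{f_k}(t)\le\Phi_{f_1}(t+1/n)+\varepsilon/4\qquad(k\le n,\ 0\le t\le1).$$

*Step 3: comparison.* Let $E_k$ be the set on which $|f_k|$ is among the $j$ largest of $|f_1|,\dots,|f_n|$, with ties broken by index. Then $\sum_k m(E_k)=j$. By concavity,
$$\tfrac1n\mathbb E S_j(f_1,\dots,f_n)=\tfrac1n\sum_k\int_{E_k}|f_k|\le\tfrac1n\sum_k\Phi_{f_k}(m(E_k))\le\Phi_{f_1}\Big(\frac{j+1}n\Big)+\frac\varepsilon4.$$
Together with (5), this gives $\Phi_{f_1}((j+1)/n)\ge\Theta(j/n)-3\varepsilon/4$.

For $2/n\le t\le1$, take $j=\lfloor nt\rfloor-1$. Since $\Theta$ is subadditive,
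$$\Phi_{f_1}(t)\ge\Theta(t-2/n)-3\varepsilon/4\ge\Theta(t)-\varepsilon.$$
For $t<2/n$ the claim holds because $\Theta(t)\le\varepsilon/4$. ∎

**Proof of the type and dimension assertions in Theorem D(1).** We have $K<\|\theta\|_{X''}$. So there are a step function $y=\sum b_i\chi_{(0,t_i]}$, with $b_i\ge0$ and $\|y\|_{X'}\le1$, and an $\varepsilon>0$ such that
$$\int\theta^*y-\varepsilon\sum b_i>K.$$
Take $N$ and $\zeta$ from Proposition 2, and let $K_X(H)\le K$. If $H$ contained a $\zeta$-system of length $N$, one of its members would satisfy
$$K\ge\|f\|_X\ge\int f^*y\ge\int\theta^*y-\varepsilon\sum b_i>K.$$
Hence $(H,\|\cdot\|_1)$ contains no $(1+\zeta)$-isomorphic copy of $\ell_q^N$.

If $q=2$, Dvoretzky's theorem bounds $\dim H$. If $q<2$, Pisier's theorem bounds the stable type $q$ constant of $(H,\|\cdot\|_1)$. This bounds its type $q$ constant, because symmetry and Jensen's inequality give
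$$\|\gamma_q\|_1\,\mathbb E\Big\|\sum\pm x_k\Big\|\le\mathbb E\Big\|\sum\gamma_{q,k}x_k\Big\|.$$
Passing to the $X$-norm costs a factor $K$. All bounds depend only on $X,q,K$. ∎

## 4. Self-improvement and change of density

**Proposition 3.** *Let $1\le p\le2$, $\gamma_p\notin X''$ and $0<\delta\le1$. If $p<2$, there are $q\in(p,2)$ and $T$ such that every $H\in\mathcal K_\delta$ has type $q$ with constant $T$. If $p=2$, the members of $\mathcal K_\delta$ have uniformly bounded dimension.*

*Proof.* We apply the part of Theorem D just proved. For $p=2$ we have $\kappa_X(2)=\infty$, and we take $K=\delta^{-2}$.

Let $p<2$. As $q\downarrow p$, the variables $\gamma_q$ converge to $\gamma_p$ in distribution, so $\gamma_q^*\to\gamma_p^*$ on $(0,1)$. Recall also that $\|\gamma_q\|_1=\frac2\pi\Gamma(1-1/q)$.

If $p>1$, then $\|\gamma_q\|_1$ stays bounded, while $\|\gamma_q\|_{X''}\to\infty$ by the Fatou property of $X''$. So $\kappa_X(q)>\delta^{-2}$ for some $q\in(p,2)$, as required.

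If $p=1$, put $\tau=\delta/2$ and let $Y$ be $L_1$ with the r.i. norm $\tau^{-1}\int_0^\tau f^*$. For $f\in H\in\mathcal K_\delta$ we have $f^*\ge\delta\|f\|_1$ on $(0,\delta)$. Therefore
$$K_Y(H)\le\tau^{-1}(1-\delta^2/2).$$
On the other hand,
$$\kappa_Y(q)\ge\tau^{-1}\Big(1-\frac{\gamma_q^*(\tau)}{\|\gamma_q\|_1}\Big)\longrightarrow\tau^{-1}\qquad(q\downarrow1).$$
So the type assertion applies to $Y$ for some $q\in(1,2)$ depending only on $\delta$. The norms of $X$ and $Y$ are equivalent on $H$, with constants depending only on $\delta$. ∎

**Lemma 4.** *Let $\sigma<q<\infty$, and let $H$ satisfy (4). Then $H$ has an $r$-density for every $1<r<q/\sigma$, with a bound in (1) depending only on $X,q,T,r$.*

*Proof.* Choose $s$ with $\sigma<s<q/r$, and put $b=s/(q-s)$. Then $b<1/(r-1)$.

Fix $0<\varepsilon\le1$. Select $f_1,f_2,\dots\in B_H$, for as long as possible, so that
$$u_k=\Big(|f_k|-\max_{i<k}|f_i|\Big)_+$$
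has norm greater than $\varepsilon$. An empty maximum is taken to be $0$. Since $\sum_{k\le n}u_k=\max_{k\le n}|f_k|$, inequalities (2) and (4) give
$$\varepsilon n^{1/s}\le C_sTn^{1/q}.$$
The selection therefore stops at some $n$ with $n^{1/q}\le(C_sT/\varepsilon)^b$. The function $g_\varepsilon=\max_{k\le n}|f_k|$ then satisfies
$$\|g_\varepsilon\|_X\le T(C_sT/\varepsilon)^b,\qquad \|(|f|-g_\varepsilon)_+\|_X\le\varepsilon\quad(f\in B_H).$$

Choose $a$ with $b<a<1/(r-1)$, and set $G=1+\sum_{j\ge0}2^{-ja}g_{2^{-j}}$. Then $\|G\|_X$ is bounded in terms of $X,q,T,r$, and
$$\|(|f|-2^{ja}G)_+\|_X\le2^{-j}\qquad(f\in B_H,\ j\ge0).$$
On the set where $2\cdot2^{ja}G<|f|\le2\cdot2^{(j+1)a}G$, we have $|f|\le2(|f|-2^{ja}G)_+$. Hence
$$|f|^rG^{1-r}\le2^{r-1}|f|+2^r\sum_{j\ge0}2^{(j+1)a(r-1)}(|f|-2^{ja}G)_+.$$
Since $a(r-1)<1$, the right side is bounded in $X$ uniformly over $f\in B_H$. Take $g=G/\|G\|_X$. ∎

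Lemma 4 and the third observation in Section 2 complete the proof of Theorem D(1).

## 5. Perturbations of stable subspaces

**Lemma 5.** *Let $1<q\le2$ and $\kappa=\kappa_X(q)<\infty$. There are $\lambda_0\in(0,1/8]$ and $\delta>0$, depending only on $q$ and $\kappa$, with the following property. Suppose that $0<\lambda\le\lambda_0$ and that $(h_k)\subset X$ satisfies*
$$\Big\|\sum|c_kh_k|\Big\|_X\le\lambda\|c\|_q$$
*for all finitely supported $c$. Then there are $z_k\in X$ with $|z_k|\ge|h_k|$ and*
$$(1-2\lambda)\|c\|_q\le\Big\|\sum c_kz_k\Big\|_1\le\Big\|\sum c_kz_k\Big\|_X\le(\kappa+\lambda)\|c\|_q,\tag{6}$$
*whose closed span $H$ belongs to $\mathcal K_\delta$. If $X$ is separable and $\gamma_q\in X$, we can also arrange that $\eta_X(H)<1$.*

*Proof.* Let $\theta$ and $\theta_k$ be as in Section 3. If $\gamma_q\in X$, put $\xi_k=\theta_k$.

Otherwise, choose finite subalgebras $\mathcal F_k$ of the $\sigma$-algebra generated by $\theta_k$ so that $\xi_k=\mathbb E(\theta_k\mid\mathcal F_k)$ satisfies $\|\xi_k-\theta_k\|_1\le\lambda2^{-k}$. These $\xi_k$ are bounded, so they lie in $X$. By independence, $\sum c_k\xi_k$ is the conditional expectation of $\sum c_k\theta_k$ with respect to $\bigvee_k\mathcal F_k$.

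In both cases $\|\sum c_k\xi_k\|_X\le\kappa\|c\|_q$. Put
$$z_k=\xi_k+\operatorname{sgn}(\xi_k)|h_k|,\qquad \operatorname{sgn}0=1.$$
Then $|z_k|\ge|h_k|$ and $\|\sum c_k(z_k-\theta_k)\|_1\le2\lambda\|c\|_q$, and (6) follows. These estimates extend to all $c\in\ell_q$, and $H=\{\sum c_kz_k:c\in\ell_q\}$.

Let $b\in(0,2]$ be the median of $|\theta|$, and put $\lambda_0=b/16$. For $\|c\|_q=1$, Markov's inequality gives
$$m\Big\{\Big|\sum c_kz_k\Big|\ge\frac b2\Big\}\ge\frac12-\frac{4\lambda}b\ge\frac14.$$
Thus $H\in\mathcal K_\delta$ with $\delta=\min\{1/4,\ b/(2\kappa+2)\}$.

Finally, let $X$ be separable and $\xi_k=\theta_k$. For $m(E)\le t$,
$$\Big\|\chi_E\sum c_kz_k\Big\|_X\le\big(\|\theta^*\chi_{(0,t)}\|_X+\lambda\big)\|c\|_q.$$
Letting $t\to0$ gives $\eta_X(H)\le\lambda/(1-2\lambda)<1$. ∎

**Proof of Theorem D(2).** Choose $\lambda\le\lambda_0$ with $(\kappa+\lambda)/(1-2\lambda)\le K$. Every subspace produced by Lemma 5 is then strongly embedded, is isomorphic to $\ell_q$, and has $K_X(H)\le K$. Taking $h_k=0$ proves the first assertion.

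Now let $\sigma<\infty$. For $j\ge1$, put
$$a=\max(0,1/\sigma-1/q),\qquad n_j=2^{j^2},\qquad \varepsilon_j=\lambda2^{-j-1}n_j^{-a}.$$
For each $j$, take $e_{j,1},\dots,e_{j,n_j}$ as in (3), with supports $A_{j,k}$. Since $\|c\|_\sigma\le n_j^a\|c\|_q$ on $\mathbb R^{n_j}$, the family $h_{j,k}=\varepsilon_je_{j,k}$ satisfies the hypothesis of Lemma 5. Let $H$ be the resulting subspace. The functions $f_{j,k}=z_{j,k}/(\kappa+1)$ lie in $B_H$ and satisfy
$$\|f_{j,k}\chi_{A_{j,k}}\|_X\ge\varepsilon_j/(\kappa+1).$$

Suppose that $g$ is an $r$-density for $H$, where $r>\max(1,q/\sigma)$, and let $C$ be the supremum in (1). For every $L>0$ we have $|f|\le Lg+L^{1-r}|f|^rg^{1-r}$. Hence
$$\frac{\varepsilon_j}{\kappa+1}\le L\|g\chi_{A_{j,k}}\|_X+CL^{1-r}.$$
Choose $L$ so that the last term is half the left side. This gives $\|g\chi_{A_{j,k}}\|_X\ge c_0\varepsilon_j^{r'}$, where $r'=r/(r-1)$ and $c_0>0$ is independent of $j$ and $k$.

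The assumption on $r$ implies $ar'<1/\sigma$. Choose $s>\sigma$ with $ar'<1/s$. For fixed $j$ the sets $A_{j,k}$ are disjoint, so (2) yields
$$C_s\ge c_0\varepsilon_j^{r'}n_j^{1/s}=c_0(\lambda2^{-j-1})^{r'}\,2^{j^2(1/s-ar')}.$$
The right side tends to infinity with $j$, a contradiction. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Put $p=\min(2,\sigma)$.

Assume condition 1, so that $X=X''$, and fix $\delta$. By Proposition 3 and Section 2, there are $q>\sigma$ and $T$ such that (4) holds for every $H\in\mathcal K_\delta$. Lemma 4 gives (R⁺).

To obtain (UR), fix $s\in(\sigma,q)$. Suppose that $A_1,\dots,A_N$ are disjoint and that $f_k\in B_H$ satisfy $\|f_k\chi_{A_k}\|_X>\varepsilon$. By (2) and (4),
$$\varepsilon N^{1/s}\le C_s\big\|\max_k|f_k|\big\|_X\le C_sTN^{1/q}.$$
This bounds $N$ independently of $H$ and of the sets.

Now assume that condition 1 fails. There are two cases.

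Suppose first that $\sigma=\infty$. Take $e_1,\dots,e_N$ as in (3), with supports $A_k$, and put $f=1+\sum|e_k|$. The span of $f$ lies in $\mathcal K_{1/3}$, and $\|f\chi_{A_k}\|_X\ge\|f\|_X/3$ for every $k$. Since $N$ is arbitrary, (UR) fails. Condition 3 fails trivially.

Suppose next that $\sigma<\infty$ and $\gamma_p\in X$. Then $p>1$, since $\gamma_1\notin L_1$. Theorem D(2) with $q=p$ shows that (R⁺) fails. For (UR), take $e_1,\dots,e_N$ as in (3). Apply Lemma 5 with $q=p$, $h_k=\lambda_0e_k/2$ for $k\le N$, and $h_k=0$ for $k>N$. We obtain $H\in\mathcal K_\delta$, with $\delta$ independent of $N$, such that
$$\sup_{f\in B_H}\|f\chi_{A_k}\|_X\ge\frac{\lambda_0}{2(\kappa+1)}\qquad(k\le N).$$
So (UR) fails. ∎

**Proof of Theorem C.** (1) By Section 2, it suffices to show that a strongly embedded $H$ satisfies (a) and (c).

If $d(X)\ge2$, then $H$ is finite-dimensional by Proposition 3. Then (a) is trivial, and (c) holds because the norm of $X$ is absolutely continuous.

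If $d(X)<2$, Proposition 3 shows that $H$ has type $q$ for some $q>d(X)$. A normalized disjoint sequence whose span has type $q$ is a $q$-sequence. No $q$-sequence exists, so (a) holds.

Suppose that (c) fails. Then there are $\varepsilon>0$, $f_k\in B_H$ and sets $E_k$ with $m(E_k)\to0$ and $\|f_k\chi_{E_k}\|_X\ge2\varepsilon$. By absolute continuity of the norm, we may pass to a subsequence for which the disjoint sets $A_k=E_k\setminus\bigcup_{i>k}E_i$ satisfy $\|f_k\chi_{A_k}\|_X\ge\varepsilon$. By (4),
$$\Big\|\sum c_kf_k\chi_{A_k}\Big\|_X\le\big\|\max_k|c_kf_k|\big\|_X\le T\|c\|_q.$$
After normalization, $(f_k\chi_{A_k})$ is a $q$-sequence. This is a contradiction.

(2) Let $(e_k)$ be a $q$-sequence with constant $C$, and apply Lemma 5 to $h_k=\lambda_0e_k/C$. The resulting $H$ is strongly embedded. The supports of the $e_k$ have measures tending to $0$, so
$$\eta_X(H)\ge\frac{\lambda_0}{C(\kappa+1)}>0.$$
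If $\gamma_q\in X$, Lemma 5 also gives $\eta_X(H)<1$. ∎

## 7. Orlicz–Lorentz and Orlicz spaces

Let $w>0$ be nonincreasing on $(0,1)$ with $\int_0^1w=1$, and put $W(t)=\int_0^tw$. Then $W(t)\ge t$. The Orlicz–Lorentz space $\Lambda_{M,w}$ is defined by
$$\rho(f)=\int_0^1M(f^*)\,w,\qquad\|f\|=\inf\{\lambda>0:\rho(f/\lambda)\le1\}.$$
It is an r.i. space with the Fatou property, and it equals $L_M$ when $w=1$. The modular $\rho$ is convex, and it is subadditive on disjoint functions.

If $\beta<\infty$, then $\rho$ is finite on the whole space. By dominated convergence, the space is then separable, and $\|f\|=1$ implies $\rho(f)=1$.

The next lemma is essentially known. We include a short proof.

**Lemma 6.** *If $\beta<\infty$, then $\Lambda_{M,w}$ has a $\beta$-sequence and $d(\Lambda_{M,w})=\beta$. Moreover, $\sigma(L_M)=\beta$. If $\beta=\infty$, then $\Lambda_{M,w}$ contains a function whose norm is not absolutely continuous.*

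*Proof.* *Existence.* Let $0<s<\beta$ and $R>1$, and put $F(u)=M(u)u^{-s}$. There are $1\le u\le v$ with $F(v)>RF(u)$. Replacing $v$ by a point where $F$ attains its maximum on $[u,v]$, we may assume that $F\le F(v)$ on $[u,v]$. Then $M(v)>RM(u)\ge R$. Treating the cases $tv\ge u$ and $tv<u$ separately gives
$$M(tv)/M(v)\le t^s+1/R\qquad(0\le t\le1).$$
Choose a set $A$ with $W(m(A))=1/M(v)$. Then $m(A)\le1/R$, and $e=v\chi_A$ satisfies $\|e\|=1$ and $\rho(te)\le t^s+1/R$ for $0\le t\le1$.

Carry this out with $R=2^{k+1}$ and $s=s_k$, $k\ge1$, placing the resulting functions $e_k$ on disjoint sets.

If $\beta<\infty$, choose $s_k$ so that $t^{s_k}\le t^\beta+2^{-k-1}$ on $[0,1]$. For $\|c\|_\beta\le1$ we get $\rho(\sum c_ke_k)\le2$, so $\|\sum c_ke_k\|\le2$. Thus $(e_k)$ is a $\beta$-sequence.

If $\beta=\infty$, choose $s_k=k+1$. Then $\rho(\frac12\sum e_k)\le1$. So $\sum e_k$ belongs to the space, and its norm is not absolutely continuous.

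*The bound $d\le\beta$.* Suppose that $(e_k)$ is a $q$-sequence with constant $C\ge1$, and let $\beta<s<q$. The measures $a_k$ of the supports tend to $0$. Passing to a subsequence, we may assume that they decrease and that
$$\int_{a_{k+1}}^{a_k}M(e_k^*)\,w\ge\tfrac12.$$
By the definition of $\beta$, there is $c_0>0$ such that
$$M(u/\lambda)\ge c_0\lambda^{-s}\big(M(u)-M(\lambda)\big)\qquad(u\ge0,\ \lambda\ge1).$$
Given $n$, put $\lambda=Cn^{1/q}$ and choose a set $I$ of $n$ indices with $M(\lambda)W(a_k)\le1/4$ for $k\in I$. Since $(\sum_{i\in I}e_i)^*\ge e_k^*$ for each $k\in I$,
$$1\ge\rho\Big(\lambda^{-1}\sum_{k\in I}e_k\Big)\ge\sum_{k\in I}\int_{a_{k+1}}^{a_k}M(e_k^*/\lambda)\,w\ge\frac{c_0}{4C^s}\,n^{1-s/q}.$$
This is false for large $n$.

*The index $\sigma(L_M)$.* We have $\sigma(L_M)\ge d(L_M)=\beta$. Conversely, let $s>\beta$. Replacing $M(u)$ by $\max(M(u),u)$ gives an equivalent norm and ensures that $M(\lambda u)\le C\lambda^sM(u)$ for all $u\ge0$ and $\lambda\ge1$. For disjoint nonzero $f_k$ with $\|\sum f_k\|=1$, we obtain
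$$1=\rho(f_k/\|f_k\|)\le C\|f_k\|^{-s}\rho(f_k).$$
Hence $\sum\|f_k\|^s\le C\rho(\sum f_k)=C$, which is a lower $s$-estimate. ∎

**Corollary 7.** *For $X=\Lambda_{M,w}$, the following are equivalent.*

1. *Conditions (a), (b) and (c) are equivalent for every subspace of $X$.*
2. *$X$ has (R).*
3. *$X$ is binary.*
4. *Either $\beta<2$ and $\int_0^1M(t^{-1/\beta})\,w(t)\,dt=\infty$, or $2\le\beta<\infty$ and $\int_0^1M\big(\sqrt{\log(e/t)}\big)\,w(t)\,dt=\infty$.*

*Proof.* Put $p=\min(2,\beta)$. Condition 4 says exactly that $\beta<\infty$ and $\gamma_p\notin X=X''$. So 4 implies 1, by Lemma 6 and Theorem C(1). Trivially 1 implies 2, and 2 implies 3 by Section 2.

Suppose that 4 fails. If $\beta<\infty$, then $\gamma_p\in X$, and so $p>1$. The $\beta$-sequence of Lemma 6 is also a $p$-sequence. By Theorem C(2), $X$ is not binary.

If $\beta=\infty$, Lemma 6 gives $f=f^*\in X$ with $\ell=\lim_{t\to0}\|f\chi_{(0,t)}\|>0$. Since $\|\chi_{(0,t)}\|\to0$, the span $H$ of $1+\lambda f$ has
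$$\eta_X(H)=\frac{\lambda\ell}{\|1+\lambda f\|}.$$
This lies in $(0,1)$ for small $\lambda>0$, so again $X$ is not binary. ∎

For $M(u)=u^p$ with $p<2$, the first integral always diverges. So Corollary 7 includes the results of Rosenthal and of Novikov, Semenov and Tokarev quoted in Section 1.

**Proof of Theorem A.** Take $w=1$ in Corollary 7. If $\beta<\infty$, then $M$ has polynomial growth, so the second alternative in condition 4 of the corollary cannot occur. Also,
$$\int_0^1M(t^{-1/\beta})\,dt=\beta\int_1^\infty M(u)u^{-\beta-1}\,du.$$
This proves that conditions 1–4 of Theorem A are equivalent.

By Lemma 6, $\sigma(L_M)=\beta$ when $\beta<\infty$. The same holds when $\beta=\infty$, because $L_M$ is then not separable. Theorem B now shows that conditions 1, 5 and 6 are equivalent. ∎

## 8. The improvement is strict

**Proposition 8.** *There is an Orlicz function $M$ with $\alpha=\beta=3/2$ that satisfies condition 1 of Theorem A, although $1/\psi^{-1}\in L_M$ for some $\psi\in C_M^\infty$.*

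*Proof.* The function $\omega(x)=2\log(1+|x|/4)$ is even, subadditive and $\frac12$-Lipschitz. Put
$$v(x)=\sup_{n\ge1}\big(\omega(n)-\omega(x-4^n)\big)_+,\qquad F(u)=u^{3/2}e^{v(\log u)}.$$
The terms defining $v$ are supported on the disjoint intervals $[4^n-n,\,4^n+n]$, and
$$|v(x)-v(y)|\le\omega(x-y).\tag{7}$$
Hence $F(u)/u$ is nondecreasing and $F(2u)\le4F(u)$. It follows that
$$M(u)=\frac32\int_0^uF(t)\,\frac{dt}t$$
is an Orlicz function equivalent to $F$.

Since $\omega(x)=o(|x|)$ at infinity, (7) gives $\alpha=\beta=3/2$. Since $v\ge0$, the integral $\int_1^\infty M(u)u^{-5/2}\,du$ diverges.

Let $u_n=\exp(4^n)$. For $e^{-n}\le t\le1$,
$$F(tu_n)/F(u_n)=t^{3/2}e^{-\omega(\log t)}.$$
The functions $M(tu_n)/M(u_n)$ are uniformly Lipschitz on $[0,1]$. So they have a limit point $\psi\in C_M^\infty$, and $\psi(t)\asymp t^{3/2}e^{-\omega(\log t)}$.

For $u\ge1$ we have $m\{1/\psi^{-1}>u\}=\psi(1/u)$. Therefore
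$$\int_0^1M\Big(\frac1{\psi^{-1}(t)}\Big)dt=1+\int_1^\infty\psi(1/u)M'(u)\,du\le1+C\int_0^\infty e^{v(x)-\omega(x)}\,dx.$$
The last integral is at most
$$\int_0^\infty\frac{dx}{(1+x/4)^2}+\sum_{n\ge1}2n\,\frac{(4+n)^2}{(4+4^n-n)^2}<\infty.$$
Thus $1/\psi^{-1}\in L_M$. ∎

By Theorem A, this space satisfies the conclusion of [A1, Theorem 1], although it fails the hypothesis of that theorem. It also shows that the submultiplicativity assumption in [A1, Theorem 2] cannot be omitted.
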